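\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[A short proof of universality]
{A short proof of universality for Gaussian divisible Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johansson's theorems that the sum of an Hermitian Wigner matrix and an
independent GUE matrix has Tracy--Widom statistics at the edge if the entries have four moments,
and sine-kernel statistics in the bulk if they have two. At the edge the asymptotic analysis
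becomes dominated convergence along rays through the fifth roots of unity. What is needed about
the Wigner matrix, the Bai--Yin bound included, is derived from a second moment estimate for its
characteristic polynomial. For entries that are not identically distributed, both theorems
require a condition of Lindeberg type, which we make explicit.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

\subsection{Introduction}\label{sect1.1}
A Wigner matrix is called Gaussian divisible if it is the sum of another Wigner matrix $X$ and an
independent multiple of a GUE matrix. Given $X$, its eigenvalues form a determinantal process whose
kernel is a double contour integral, \cite{BrHi}, \cite{Jo1}. Starting from this formula, Johansson
\cite{Jo2} proved universality at the edge with four moments and in the bulk with two. The Gaussian
component has since been removed, at the edge by Lee and Yin \cite{LY} for identically distributed
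entries, and in the bulk by Aggarwal \cite{Ag} with $2+\epsilon$ moments. Those proofs go through
local semicircle laws, as does the recent approach by loop equations in \cite{BoHu}.

The most direct route to the edge theorem that we know is that of \cite{Jo2}, or its variant
through T.~Shcherbina's theorem on the deformed GUE \cite{Sh2}; see also \cite{CP}. It has three
ingredients. The first is a steepest descent analysis, with separate estimates near the critical
point and away from it. The second is the Bai--Yin theorem \cite{BY} that $X$ has no outlying
eigenvalues, which is quoted. The third is an error bound $o(n^{-2/3})$ for the Stieltjes transform
of $X$. In \cite{Jo2} it is obtained from resolvent identities, a martingale decomposition, a
stability analysis and a Fourier approximation.

We shorten the first ingredient and replace the other two. On a ray of angle $\theta$ from the
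critical point, the contribution of each eigenvalue of $X$ to the slope of the phase is a positive
combination of $\cos2\theta$ and $\cos3\theta$. These are equal when $e^{5i\theta}=1$. On such rays
one inequality dominates the integrand globally, and we can pass to the limit under the integral.
Next, the characteristic polynomial of $X$ divided by its mean is bounded in $L^2$ outside the
limiting spectrum. This ratio has mean one and would vanish at an outlier. Since the largest
eigenvalue is concentrated, there is no outlier. The logarithmic derivative of the ratio is then
bounded, and this is the required estimate for the Stieltjes transform. In the bulk we need no rate
of convergence, only the semicircle law.

Several ideas are borrowed. The hyperbola in section \ref{sect2.3} is Johansson's \cite{Jo2}, and
the use of the exact random saddle point in the bulk is Shcherbina's \cite{Sh1}. Formula
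(\ref{3.5}) exhibits the integrand as a Weierstrass product, a point of view found in \cite{KT}.
That the mean characteristic polynomial is an Hermite polynomial goes back to Godsil and Gutman
\cite{GG}, and its second moment was studied in \cite{GK}. Bordenave, Chafa\"i and Garc\'ia-Zelada
\cite{BCG} used such second moments to exclude outliers of non-Hermitian matrices; see also
\cite{FG} and \cite{MR}. Closest to section \ref{sect3.4} is the work of Koehler and Leung
\cite{KL}. For identically distributed entries they study the same ratio, by a cycle expansion
resummed over matchings, and they obtain the conclusions of our lemma \ref{lem3.2} from a Gaussian
functional limit theorem. Concentration of the largest eigenvalue lets us do without identifying
any limit. As far as we know, that step and the choice of rays are new.

Apart from textbook analysis we quote three results: the kernel formula (\ref{2.2}), the
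Efron--Stein inequality and, for the bulk only, the semicircle law.

\subsection{Results}\label{sect1.2}
We keep the normalization of \cite{Jo2}. Let $X=(x_{ij})$ be an $n\times n$ Hermitian matrix such
that $\re x_{ij}$, $\im x_{ij}$, $i<j$, and $x_{jj}$ are independent and centred, with variances
$1/8$, $1/8$ and $1/4$. Their laws may depend on $i$, $j$ and $n$. Let $V$ be independent of $X$
with density proportional to $e^{-\Tr V^2/2}$ on the Hermitian matrices. Fix $\kappa>0$, put
\[
W=X+\sqrt\kappa\,V,\qquad \gamma=\sqrt{1+4\kappa},
\]
and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\sqrt n\,W$.

If $\{\xi_j\}$ is a determinantal process with kernel $L$ and $0\le f\le1$, then
$\E\prod_j(1-f(\xi_j))$ is the Fredholm determinant
\begin{equation}\label{1.1}
D_L(f)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb R^k}\det\big(L(u_i,u_j)\big)_{i,j=1}^k
\prod_{i=1}^kf(u_i)\,du_i .
\end{equation}
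The sine kernel, the Airy kernel and the Tracy--Widom distribution are
\[
S_\beta(u,v)=\frac{\sin\beta(u-v)}{\pi(u-v)},\qquad
A(u,v)=\int_0^\infty\Ai(u+s)\Ai(v+s)\,ds,
\]
and $F_{\rm TW}(t)=D_A(1_{(t,\infty)})$. Below, $\psi\ge0$ is any continuous function with compact
support.

\begin{theorem}\label{thm1.1}
Assume Lindeberg's condition: for every $\epsilon>0$,
\begin{equation}\label{1.2}
n^{-2}\sum_{i,j}\E\big[|x_{ij}|^2;\,|x_{ij}|>\epsilon\sqrt n\big]\to0 .
\end{equation}
Let $d_n/n\to d$, where $|d|<\gamma$, and put $\beta=2\gamma^{-2}\sqrt{\gamma^2-d^2}$. Then
\begin{equation}\label{1.3}
\lim_{n\to\infty}\E\exp\Big(-\sum_j\psi(\lambda_j-d_n)\Big)=D_{S_\beta}(1-e^{-\psi}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm1.2}
Assume that, with $K$ independent of $n$,
\begin{equation}\label{1.4}
\max_{i,j}\E|x_{ij}|^4\le K,
\end{equation}
and that
\begin{equation}\label{1.5}
\max_{i,j}|x_{ij}|/\sqrt n\to0\quad\text{in probability.}
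\end{equation}
Put $\delta=\gamma/2$ and $\xi_j=(\lambda_j-\gamma n)/\delta n^{1/3}$. Then
\begin{equation}\label{1.6}
\lim_{n\to\infty}\E\exp\Big(-\sum_j\psi(\xi_j)\Big)=D_A(1-e^{-\psi}),
\end{equation}
and, for every real $t$,
\begin{equation}\label{1.7}
\lim_{n\to\infty}\Prob\big[\max_j\xi_j\le t\big]=F_{\rm TW}(t).
\end{equation}
\end{theorem}

The proofs are in sections \ref{sect2.2} and \ref{sect3.2}. Conditions (\ref{1.2}) and (\ref{1.5})
are automatic when the entries have fixed laws with two, respectively four, moments. More
generally, they hold when the $|x_{ij}|^2$, respectively the $|x_{ij}|^4$, are uniformly
integrable. We use them only to obtain the following two properties.
\begin{itemize}
\item[(S)] The empirical eigenvalue distribution of $X/\sqrt n$ converges weakly, in probability,
to the semicircle law on $[-1,1]$.
\item[(N)] $\Prob[\lambda_{\max}(X/\sqrt n)>1+\epsilon]\to0$ for every $\epsilon>0$.
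\end{itemize}
That (\ref{1.2}) implies (S) is Pastur's form of the semicircle law, \cite{Pa},
\cite[Theorem 2.9]{BS}. That (\ref{1.4}) and (\ref{1.5}) imply (N) is proved below.
\emph{Both theorems remain true, with the same proofs, if (\ref{1.2}) is weakened to {\rm(S)} and
(\ref{1.5}) to {\rm(N)}.}

The statements in the arXiv version of \cite{Jo2} omit (\ref{1.2}) and (\ref{1.5}), but the proofs
there quote (S) and (N). So we cover every case to which those proofs apply. Without some such
hypothesis the statements are false, as we now show.

\begin{remark}\label{rem1.3}
(a) Let $x_{ij}$, $i\le j$, be an infinite array with the prescribed variances and
$\Prob[x_{ij}\ne0]\le2^{-j}$. Almost surely only finitely many entries are non-zero, so
$\|W\|/\sqrt n\to2\sqrt\kappa$ in probability. For $2\sqrt\kappa<d<\gamma$ the limit in
(\ref{1.3}) is then $1$ for all $\psi$.

(b) If $e$ is a unit top eigenvector of $X$, then
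$\lambda_{\max}(W)\ge\lambda_{\max}(X)+\sqrt\kappa\,e^*Ve$, and $e^*Ve$ is standard normal. Hence
(\ref{1.7}) forces $\lambda_{\max}(X/\sqrt n)\le\gamma+o(1)$ in probability. Letting $\kappa\to0$,
we see that under (\ref{1.4}) property (N) is necessary, as well as sufficient, for (\ref{1.7}) to
hold for all $\kappa$.

Now let $\re x_{ij}$, $i<j$, take the values $\pm2\gamma\sqrt j$ with total probability
$(8\gamma j)^{-2}$. Let all other values and entries be symmetric and uniformly bounded, with the
prescribed variances. Then (\ref{1.4}) holds. With probability bounded away from zero, a large
value occurs for some $i<j$ with $n/2<j\le n$. The corresponding $2\times2$ submatrix gives
$\lambda_{\max}(X/\sqrt n)\ge\sqrt2\,\gamma-o(1)$, so (\ref{1.7}) fails.
\end{remark}

\section{Bulk universality}\label{sect2}

\subsection{The kernel and its sine limit}\label{sect2.1}
Put $\tau=4\kappa=\gamma^2-1$ and $H=2X/\sqrt n$, so that $\E|H_{ij}|^2=1/n$. The numbers
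$\mu_j=2\lambda_j/n$ are the eigenvalues of $H+\sqrt{\tau/n}\,V$. Write
\[
p(z)=\det(z-H)=\prod_{j=1}^n(z-\nu_j),\qquad g_n=\frac{p'}{np},\qquad \phi_n(z)=z+\tau g_n(z).
\]
Let $g$ be the Cauchy transform of the semicircle law on $[-2,2]$, and let $\phi(z)=z+\tau g(z)$.
Explicitly,
\begin{equation}\label{2.1}
g(q+q^{-1})=q,\qquad\phi(q+q^{-1})=q^{-1}+\gamma^2q,\qquad0<|q|<1.
\end{equation}

By \cite{BrHi} and \cite[Proposition 2.3]{Jo1}, for fixed $H$ the $\mu_j$ form a determinantal
process with kernel
\begin{equation}\label{2.2}
(x,y)\mapsto\frac n{(2\pi i)^2\tau}\int_\cC dz\int_\Gamma dw\,
e^{n((w-y)^2-(z-x)^2)/2\tau}\,\frac{p(w)}{p(z)}\,\frac1{w-z}.
\end{equation}
Here $\cC$ is a positively oriented loop around the $\nu_j$, and $\Gamma$ is an upward vertical
line to its right.

Given real $a$, $E$ and $\ell>0$, which may depend on $n$ and $H$, set
\[
\Psi(z)=e^{n(a+\ell z-E)^2/2\tau}\,p(a+\ell z).
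\]
This is $e^{\alpha z^2/2}$, with $\alpha=n\ell^2/\tau$, times the exponential of a linear function,
times a polynomial with the real zeros $s_j=(\nu_j-a)/\ell$. Replace $z,w$ by $a+\ell z,a+\ell w$
in (\ref{2.2}), and drop a factor of the form $c(x)/c(y)$, which changes no determinant. We find
that the points $n\ell(\mu_j-E)/\tau$ have the kernel
\begin{equation}\label{2.3}
L_n(u,v)=\frac1{(2\pi i)^2}\int_\cC dz\int_\Gamma dw\,\frac{\Psi(w)}{\Psi(z)}\,
\frac{e^{uz-vw}}{w-z},
\end{equation}
where $\cC$ now surrounds the $s_j$. We are free to multiply $\Psi$ by a constant.

Both limits will come from one identity. If $Q$ is a monic quadratic with no zero among the $s_j$,
then
\begin{equation}\label{2.4}
\frac{\Psi'(z)}{\Psi(z)}=\frac{n\ell}\tau\big(\phi_n(a+\ell z)-E\big)
=\Lambda(z)+Q(z)\sum_{j=1}^n\frac1{Q(s_j)(z-s_j)},
\end{equation}
where $\Lambda$ is a polynomial of degree at most one. Indeed, $\Psi'/\Psi$ and the last term have
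the same poles and residues and grow at most linearly. Clearly $\Lambda$ agrees with $\Psi'/\Psi$
at the zeros of $Q$, counted with multiplicity.

\begin{theorem}\label{thm2.1}
Consider any deterministic sequence of matrices $H$. If $\phi_n(a+i\ell)=E$ and
$n\ell^4\to\infty$, then $L_n\to S_1$ locally uniformly.
\end{theorem}

This is proved in section \ref{sect2.3}. Two standard facts take us from such statements to the
main theorems.

(I) Suppose that $L_n\to L$ pointwise, and that $|L_n(u,v)|\le\rho(u)$ for large $n$ and all $u,v$
in the support of $f$, with $\rho$ integrable there. Then $D_{L_n}(f)\to D_L(f)$. This is dominated
convergence in (\ref{1.1}), since Hadamard's inequality bounds the $k\times k$ determinant by
$k^{k/2}\prod_i\rho(u_i)$.

(II) It is enough to prove each limit along a subsequence of any given subsequence. So we may put
all the $X$ on one probability space and assume that the finitely many statements we know in
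probability hold almost surely. We may then fix a realization of the $X$, because the conditional
expectations in question lie in $[0,1]$.

\subsection{Proof of bulk universality}\label{sect2.2}
By (S) and (II) we may assume that $\phi_n\to\phi$ locally uniformly in the upper half-plane. Write
$d=\gamma\cos\theta$, $0<\theta<\pi$. By (\ref{2.1}) with $q=e^{-i\theta}/\gamma$, the point
$\zeta=\gamma e^{i\theta}+\gamma^{-1}e^{-i\theta}$ satisfies
\[
\phi(\zeta)=2d,\qquad\im\zeta=\tau\gamma^{-1}\sin\theta=\tau\beta/2>0.
\]
Take $E=2d_n/n$. By Hurwitz' theorem, for large $n$ the equation $\phi_n=E$ has a root $a+i\ell$
that tends to $\zeta$. Then $\beta_n=2\ell/\tau\to\beta$, and theorem \ref{thm2.1} applies. Since
$n\ell(\mu_j-E)/\tau=\beta_n(\lambda_j-d_n)$, the points $\lambda_j-d_n$ have the kernel
$\beta_nL_n(\beta_nu,\beta_nv)$, which tends to $S_\beta$ locally uniformly. Now (I) gives
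(\ref{1.3}). \qed

\subsection{Proof of theorem \ref{thm2.1}}\label{sect2.3}
Since $\Psi'/\Psi$ vanishes at $\pm i$, (\ref{2.4}) with $Q(z)=z^2+1$ reads
\begin{equation}\label{2.5}
\frac{\Psi'(z)}{\Psi(z)}=(z^2+1)\sum_j\frac1{(1+s_j^2)(z-s_j)}.
\end{equation}
Letting $z\to\infty$ gives $\sum_j(1+s_j^2)^{-1}=\alpha$. So, by the Cauchy--Schwarz inequality,
\[
N:=\sum_j(1+s_j^2)^{-2}\ge\alpha^2/n=n\ell^4/\tau^2\to\infty .
\]

Write $z=x+iy$. On the imaginary axis and on the hyperbola $y^2=1+x^2/3$ we have $z^3/3+z=iY$ with
$Y$ real, namely $Y=y-y^3/3$ and $Y=8y^3/3-2y$ respectively. Along these curves
$(z^2+1)\,dz=i\,dY$, so (\ref{2.5}) gives
\[
d\log|\Psi(z)|=y\,dY\sum_j\frac1{(1+s_j^2)|z-s_j|^2}.
\]
The sum is at least $N(1+|z-i|)^{-2}$, because $|z-s_j|\le|i-s_j|(1+|z-i|)$. As $z$ moves away from
$i$ in the upper half-plane, $Y$ decreases on the axis and increases on the hyperbola. Normalize
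$|\Psi(\pm i)|=1$. Then
\begin{equation}\label{2.6}
|\Psi|\le e^{-N\omega}\ \text{on the axis},\qquad
|1/\Psi|\le e^{-N\omega}\ \text{on the hyperbola},
\end{equation}
where $\omega$ is the integral of $y(1+|z-i|)^{-2}|dY|$ along the curve from $i$, extended to the
lower half-plane by $\omega(\bar z)=\omega(z)$. The function $\omega$ does not depend on $n$, it is
positive except at $\pm i$, and it is of order $|z|^2$ at infinity.

In (\ref{2.3}) let $\cC$ be the boundary of $\{|x|\le M,\ y^2\le1+x^2/3\}$, with $M$ large, and
move $\Gamma$ to the imaginary axis. For $\re z>0$ we cross the pole $w=z$. These $z$ form an arc
from $-i$ to $i$, so the residues contribute
\[
\frac1{2\pi i}\int_{-i}^ie^{(u-v)z}\,dz=S_1(u,v).
\]
In the remaining double integral let $M\to\infty$. The vertical sides of $\cC$ drop out because of
the factor $e^{-\alpha z^2/2}$. Hence, by (\ref{2.6}), for $|u|\le T$ and real $v$,
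\[
|L_n(u,v)-S_1(u,v)|\le\int_{\rm hyperbola}|dz|\int_{i\mathbb R}|dw|\,
\frac{e^{T|z|-N(\omega(z)+\omega(w))}}{|w-z|}.
\]
The curves meet only at $\pm i$, and at right angles, so the integral is finite for $N=1$. It
tends to zero as $N\to\infty$ by dominated convergence. \qed

\section{Edge universality}\label{sect3}

\subsection{Convergence to the Airy kernel}\label{sect3.1}
Let $\nu_{\max}$ be the largest eigenvalue of $H$. On $(\nu_{\max},\infty)$ the function $\phi_n$
is strictly convex, and it tends to $+\infty$ at both ends. From now on $a$ is its minimum point,
and $b_j=-s_j=(a-\nu_j)/\ell>0$.

\begin{theorem}\label{thm3.1}
Consider a deterministic sequence of matrices $H$, and suppose that
\begin{equation}\label{3.1}
\min_jb_j\to\infty,\qquad\sum_jb_j^{-3}\to1,\qquad
\epsilon_n:=\frac{n\ell}\tau\big(\phi_n(a)-E\big)\to0.
\end{equation}
Then $L_n\to A$ pointwise. Moreover, for each $T>0$ there are $C,c>0$ such that
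$|L_n(u,v)|\le Ce^{-cu}$ for all $u,v\ge-T$ and all large $n$.
\end{theorem}

The proof is in section \ref{sect3.3}. To verify (\ref{3.1}) we use the next lemma, which is proved
in section \ref{sect3.4}.

\begin{lemma}\label{lem3.2}
Assume (\ref{1.4}).
\begin{itemize}
\item[(i)] If (\ref{1.5}) holds, then so does {\rm(N)}, that is, $(\nu_{\max}-2)_+\to0$ in
probability.
\item[(ii)] If {\rm(N)} holds and $\Delta$ is a closed disc in $\{\re z>2\}$, then
$n\sup_\Delta|g_n-g|$ is bounded in probability as $n\to\infty$.
\end{itemize}
\end{lemma}

\subsection{Proof of edge universality}\label{sect3.2}
By (\ref{2.1}), the minimum of $\phi$ on $(2,\infty)$ is attained only at $q=1/\gamma$, that is, at
$\zeta=\gamma+\gamma^{-1}$, and
\[
\phi(\zeta)=2\gamma,\qquad\phi''(\zeta)=2\gamma^3/\tau^2 .
\]
Let $\Delta\subset\{\re z>2\}$ be a closed disc centred at $\zeta$. By lemma \ref{lem3.2} and (II)
we may assume that
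\begin{equation}\label{3.2}
\limsup_{n\to\infty}\nu_{\max}\le2,\qquad\sup_\Delta|\phi_n-\phi|=o(n^{-2/3}).
\end{equation}
Convexity of $\phi_n$ then gives $a\to\zeta$, and Cauchy's formula gives
$\phi_n''(a)\to\phi''(\zeta)$. The minima of two functions on $\Delta\cap\mathbb R$ differ by at
most their uniform distance, so
\begin{equation}\label{3.3}
\phi_n(a)=2\gamma+o(n^{-2/3}).
\end{equation}

Take $E=2\gamma$ and $\ell=\tau/(\gamma n^{1/3})$. Then $n\ell(\mu_j-E)/\tau=\xi_j$. The first and
third conditions in (\ref{3.1}) follow from (\ref{3.2}) and (\ref{3.3}), and the second from
\begin{equation}\label{3.4}
\sum_jb_j^{-3}=\frac{n\ell^3}{2\tau}\,\phi_n''(a)=\frac{\tau^2}{2\gamma^3}\,\phi_n''(a)\to1 .
\end{equation}
Theorem \ref{thm3.1} and (I), with $f=1-e^{-\psi}$ and with $f=1_{(t,\infty)}$, give (\ref{1.6})
and (\ref{1.7}). \qed

\subsection{Proof of theorem \ref{thm3.1}}\label{sect3.3}
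Since $\phi_n'(a)=0$, (\ref{2.4}) with $Q(z)=z^2$ reads
\begin{equation}\label{3.5}
\frac{\Psi'(z)}{\Psi(z)}=\epsilon_n+z^2\sum_j\frac1{b_j^2(z+b_j)} .
\end{equation}
By (\ref{3.1}) this tends to $z^2$ locally uniformly. So, normalizing $\Psi(0)=1$,
\begin{equation}\label{3.6}
\Psi(z)\to e^{z^3/3}\quad\text{locally uniformly in }\mathbb C.
\end{equation}
On a ray $z=re^{i\theta}$, (\ref{3.5}) gives
\[
\frac d{dr}\log|\Psi(z)|=\epsilon_n\cos\theta
+r^2\sum_j\frac{b_j\cos3\theta+r\cos2\theta}{b_j^2\,|z+b_j|^2}.
\]
For $\theta=\pm2\pi/5$ and $\theta=\pm4\pi/5$ we have $\cos3\theta=\cos2\theta$. This number is
negative in the first case and positive in the second. It factors out of the sum, and for large $n$
what is left is
\[
\sum_j\frac{b_j+r}{b_j^2\,|z+b_j|^2}\ge\sum_j\frac1{b_j^2(b_j+r)}
\ge\frac1{1+r}\sum_jb_j^{-3}\ge\frac1{2(1+r)} .
\]
Integrating in $r$ we get, with $C,c>0$ independent of $n$,
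\begin{equation}\label{3.7}
|\Psi(re^{\pm2\pi i/5})|\le Ce^{-cr^2},\qquad|1/\Psi(re^{\pm4\pi i/5})|\le Ce^{-cr^2}.
\end{equation}

In (\ref{2.3}) deform $\cC$ within the left half-plane, and $\Gamma$ within the right half-plane,
into the upward oriented boundaries of
\[
\{|z|\ge1,\ |\arg z|\ge4\pi/5\}\qquad\text{and}\qquad\{|w|\ge1,\ |\arg w|\le2\pi/5\}.
\]
This is allowed for large $n$. The poles $-b_j$ lie inside the first region, the factor
$e^{-\alpha z^2/2}$ has Gaussian decay there, and $e^{\alpha w^2/2}$ has Gaussian decay for
$2\pi/5\le|\arg w|\le\pi/2$.

On the new contours $\re z\le-c_0$ and $\re w\ge c_0$, where $c_0=\cos(2\pi/5)$. Use (\ref{3.7}) on
the rays and (\ref{3.6}) on the two circular arcs. For $u,v\ge-T$ the integrand in (\ref{2.3}) is
then bounded by
\[
Ce^{-c_0(u+T)}\,e^{T(|z|+|w|)-c(|z|^2+|w|^2)} .
\]
This proves the bound on $L_n$. By (\ref{3.6}) and dominated convergence,
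\[
L_n(u,v)\to\frac1{(2\pi i)^2}\int_\cC dz\int_\Gamma dw\,\frac{e^{uz-z^3/3}\,e^{w^3/3-vw}}{w-z}.
\]
Insert $(w-z)^{-1}=\int_0^\infty e^{s(z-w)}\,ds$. The two contour integrals become the usual
representations of $2\pi i\Ai(u+s)$ and $2\pi i\Ai(v+s)$, so the limit is $A(u,v)$. \qed

\subsection{Proof of lemma \ref{lem3.2}}\label{sect3.4}
Put $K'=16K$. Then $K'\ge1$ and $\E|H_{ij}|^4\le K'/n^2$. Let $P_m(z)$ be the sum, over the
involutions of $m$ points, of the product of a factor $z$ for each fixed point and a factor $-1/n$
for each transposition. These are rescaled Hermite polynomials:
\[
P_0=1,\qquad P_{m+1}=zP_m-\tfrac mnP_{m-1},\qquad P_m'=mP_{m-1}.
\]
Given $R>2$, write $R=q+q^{-1}$ with $0<q<1$. The ratios $r_m=P_{m-1}/P_m$ satisfy $r_0=0$ and
$r_{m+1}=1/(z-\frac mnr_m)$, so by induction
\begin{equation}\label{3.8}
P_m(z)\ne0\quad\text{and}\quad|r_m(z)|\le q\qquad\text{for }|z|\ge R,\ 0\le m\le n.
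\end{equation}
Thus $F=p/P_n$ is holomorphic in $\{|z|>2\}\cup\{\infty\}$, with $F(\infty)=1$.

\begin{lemma}\label{lem3.3}
Assume (\ref{1.4}), and let $U_R=\sup_{|z|\ge R}(|F|+|F'|)$. Then $\E F(z)=1$ for $|z|>2$, and
$\E U_R^2$ is bounded in $n$ for each $R>2$.
\end{lemma}

\begin{proof}
Expand $\det(z-H)$ over permutations. A fixed point has weight $z-H_{ii}$, a transposition has
weight $-|H_{ij}|^2$, and a longer cycle has weight $-H_{i_1i_2}\cdots H_{i_ki_1}$. The means of
these weights are $z$, $-1/n$ and $0$. Write each weight as its mean plus a centred part, and
multiply out. If $S$ is the union of the cycles for which the centred part is chosen, the remaining
cycles sum to $P_{n-|S|}$. Hence
\begin{equation}\label{3.9}
p(z)=\sum_{S\subseteq\{1,\dots,n\}}\ \sum_{\pi\in{\rm Sym}(S)}Z_\pi\,P_{n-|S|}(z),
\end{equation}
where $Z_\pi$ is the product of the centred weights of the cycles of $\pi$, and
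$Z_\emptyset=1$.

The $Z_\pi$ are orthogonal. Indeed, up to sign $Z_\pi$ is a product of independent centred factors
$H_{ii}$, $|H_{ij}|^2-1/n$ or $H_{ij}$, one for each edge or loop of the undirected simple graph of
$\pi$. If $\pi$ and $\pi'$ have different graphs, some factor is unmatched in
$Z_\pi\overline{Z_{\pi'}}$. If they have the same graph but $\pi\ne\pi'$, some cycle of length at
least three is reversed, and this produces a factor $\E H_{ij}^2=0$. In particular $\E F=1$.

If $|S|=k$ and $\pi$ has $c(\pi)$ cycles, then $\E|Z_\pi|^2\le n^{-k}(K')^{c(\pi)}$. The sum of
$(K')^{c(\pi)}$ over ${\rm Sym}(S)$ is $K'(K'+1)\cdots(K'+k-1)$. For $|z|\ge R$, (\ref{3.8}) gives
$|P_{n-k}/P_n|\le q^k$, and therefore
\[
\E|F(z)|^2\le\sum_{k=0}^n\binom nkn^{-k}K'(K'+1)\cdots(K'+k-1)\,q^{2k}\le(1-q^2)^{-K'}.
\]
This holds for every $R>2$. By Cauchy's formula, $U_R\le1+C\int_{|z|=R'}|F|\,|dz|$ for a fixed
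$R'\in(2,R)$, and the bound on $\E U_R^2$ follows.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem3.2}(i)]
We first show that $\nu_{\max}$ is concentrated, by the standard argument of
\cite[Chapter 3]{BLM}. Let $\nu^{ij}$ be the largest eigenvalue after $H_{ij}$ has been replaced by
an independent copy $H_{ij}'$. The Efron--Stein inequality, \cite[Theorem 3.1]{BLM}, states that
$\Var\nu_{\max}\le\sum_{i\le j}\E(\nu_{\max}-\nu^{ij})_+^2$. If $e$ is a unit top eigenvector of
$H$, then $\nu_{\max}-\nu^{ij}\le2|e_i||e_j||H_{ij}-H_{ij}'|$. Averaging over $H_{ij}'$ and summing,
we get
\[
\Var\nu_{\max}\le4\big(\E\max_{i,j}|H_{ij}|^2+1/n\big).
\]
This tends to zero by (\ref{1.5}), since $\E\max_{i,j}|H_{ij}|^4\le K'$.

It remains to show that $\bar\nu=\E\nu_{\max}$ has $\limsup\bar\nu\le2$. Fix $R>2$ and
$0<\epsilon<1$, and suppose that $\bar\nu\ge R+\epsilon$. If $|\nu_{\max}-\bar\nu|\le\epsilon$, then
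$\nu_{\max}\ge R$ and $F(\nu_{\max})=0$, so $|F(\bar\nu)|\le U_R|\nu_{\max}-\bar\nu|$. Otherwise we
use $|F(\bar\nu)|\le U_R$. In both cases $|F(\bar\nu)|\le U_R|\nu_{\max}-\bar\nu|/\epsilon$. Hence
\[
1=\E F(\bar\nu)\le\epsilon^{-1}\big(\E U_R^2\big)^{1/2}\big(\Var\nu_{\max}\big)^{1/2},
\]
which by lemma \ref{lem3.3} is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem3.2}(ii)]
Choose $R>2$ with $\Delta\subset\{\re z>R\}$. Since $p=P_nF$ and $P_n'=nP_{n-1}$,
\[
g_n=r_n+\frac{F'}{nF}.
\]
For $|z|\ge R$, (\ref{2.1}) gives $g=1/(z-g)$ and $|g|\le q$. So, for $0\le m<n$,
\[
|r_{m+1}-g|=|r_{m+1}\,g|\,\big|\tfrac mnr_m-g\big|\le q^2\Big(|r_m-g|+\frac{n-m}n\Big).
\]
Iterating, $|r_n-g|\le q^{2n}+n^{-1}\sum_{k\ge1}kq^{2k}=O(1/n)$.

By (N) and lemma \ref{lem3.3}, we have $\nu_{\max}\le R$ and $U_R\le B$ with probability at least
$1-C/B^2-o(1)$. On this event $F$ belongs to the family of holomorphic functions on
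$\{|z|>R\}\cup\{\infty\}$ that are bounded by $B$, equal $1$ at $\infty$, and have no zero in
$\{\re z>R\}$. By the theorems of Montel and Hurwitz this family is compact. Therefore
$\sup_\Delta|F'/F|$ is at most a constant depending only on $B$, $R$ and $\Delta$.
\end{proof}

\end{document}
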